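# The exact tradeoff between exposure time and temporal resolution in Lindbladian discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some pairs of quantum Markovian dynamics can be told apart with arbitrarily small type-II error in finite time, but only by intervening arbitrarily often. Salzmann, Lami, Plenio and Huelga showed that the optimal error $\beta$ at exposure time $t$ and resolution time $s_{\min}$ then satisfies $-\log\beta=\Theta(t\log(1/s_{\min}))$, and asked whether the ratio of the two sides converges. We prove that it does, for every such pair and every type-I tolerance in $(0,1)$, and we express the limit through the jump operators and drifts. It is the limit of an explicit increasing sequence of semidefinite programs, which terminates whenever the alternative has full Kraus rank or a self-adjoint jump span. Parallel protocols attain this rate, and above it the type-I error of every adaptive protocol tends to one exponentially. We obtain a closed formula for generalised amplitude damping. For pairs with a finite Stein exponent, we prove the strong converse under arbitrarily fast control.

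## 1. Introduction

In asymmetric hypothesis testing, one error probability is held below a tolerance while the other is minimised. For quantum states, the best decay rate is the relative entropy, whatever the tolerance [1,2]. For channels, it is the regularised channel relative entropy. This was first shown for vanishing tolerance [3,4], and the strong converse followed recently [5–8].

A semigroup offers a further resource, since its evolution can be cut into many short pieces. Salzmann, Lami, Plenio and Huelga [9] developed the corresponding theory for arbitrary pairs of Lindbladians. They determined the Stein exponent at vanishing tolerance and found a regime with no analogue for fixed channels, in which the error decays as a power of the shortest permitted piece. Their upper and lower bounds on this power differ by constant factors, and they identified its exact value as a central open problem.

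Here, we solve this problem. The answer depends on products of the jump operators and on their commutators with the drift, so it uses more information than the linear span that decides finiteness of the Stein exponent. The same data give an algebraic classification of all three regimes of [9]. We also show that the Stein exponent does not depend on the tolerance. This does not follow directly from [5–8], because those theorems concern one fixed evolution duration.

## 2. The discrimination problem

A system $A$ of dimension $d$ evolves under one of the generators

$$\mathcal L_1(\rho)=G_1\rho+\rho G_1^*+\sum_jK_j\rho K_j^*,\qquad \mathcal L_2(\rho)=G_2\rho+\rho G_2^*+\sum_jL_j\rho L_j^*,$$

where $G_1+G_1^*=-\sum_jK_j^*K_j$ and $G_2+G_2^*=-\sum_jL_j^*L_j$. The first is the null hypothesis. We write $\Delta=G_1-G_2$.

We use the protocols of [9]. They consist of finitely many calls to the unknown evolution, separated by instantaneous instruments with finitely many outcomes acting on $A$ and a finite-dimensional memory. Durations may depend on earlier outcomes. Each is at least $s_{\min}$, and their sum is at most $t$ on every branch. A *parallel* protocol applies its calls to different parts of one input state and then measures.

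Let $\alpha$ be the probability of wrongly rejecting the null hypothesis and $\beta$ that of wrongly accepting it. The infimum of $\beta$ subject to $\alpha\le\varepsilon$ is denoted by $\beta^{(s_{\min})}_{\varepsilon,t}$, and by $\beta_{\varepsilon,t}$ when $s_{\min}=0$. With natural logarithms throughout, the Stein exponent is

$$\gamma=\lim_{\varepsilon\to0}\liminf_{t\to\infty}-\tfrac1t\log\beta_{\varepsilon,t}.$$

We say that *support inclusion* holds if the Choi support of $e^{s\mathcal L_1}$ lies in that of $e^{s\mathcal L_2}$ for all $s>0$. For $0<\varepsilon<1$, exactly one of the following occurs [9, Table I].

- **Regime 1:** $\gamma<\infty$. Support inclusion then holds.
- **Regime 2:** support inclusion fails, and a finite protocol attains $\beta=0$.
- **Regime 3:** support inclusion holds and $\gamma=\infty$. Then $-\log\beta^{(s_{\min})}_{\varepsilon,t}=\Theta(t\log(1/s_{\min}))$ for large $t$ and small $s_{\min}$.

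## 3. The resolution exponent

We first record how strongly the alternative suppresses each operator during a short call. Put $\operatorname{ad}(W)=[G_2,W]$. A *letter* is an operator $\operatorname{ad}^i(L_j)$ with $i\ge0$, and its weight is $2i+1$. A *word* is a product of letters, and its weight is the sum of their weights. The empty word $\mathbb 1$ has weight zero. Define

$$\mathcal A_k=\operatorname{span}\{\text{words of weight at most }k\},\qquad \mathcal A=\bigcup_k\mathcal A_k .$$

Thus $\mathcal A_1=\operatorname{span}\{\mathbb 1,L_j\}$ is the space used in [9], and $\mathcal A$ is an algebra. Let $q$ be the least positive integer with $\mathcal A_q=\mathcal A$. A direction that first appears in $\mathcal A_k$ carries weight of order $s^k$ in a call of duration $s$ (Lemma A1). Such iterated commutators are familiar from the study of irreducible semigroups [10], and the weights mirror those for hypoelliptic diffusions [11].

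Call a finite or infinite sequence of operators $(F_k,D_{j,k})_{k\ge1}$ *admissible* if

$$D_{j,k}\in K_j+\mathcal A_k,\qquad F_k\in k\Delta+\sum_jK_j^*\sum_{i=1}^kD_{j,i}+\mathcal A_k. \tag{1}$$

For $N\ge1$, let $S=\sum_{l=0}^{N-1}|l\rangle\langle l+1|$ act on $\mathbb C^{N+1}$, and form

$$\mathsf F=\sum_{k=1}^NF_k\otimes S^k,\qquad \mathsf D_j=\sum_{k=1}^ND_{j,k}\otimes S^k,\qquad M_N=\mathsf F+\mathsf F^*+\sum_j\mathsf D_j^*\mathsf D_j .$$

We define the *resolution exponent* $R$ by

$$R_N=\min_{\text{admissible}}\lambda_{\max}(M_N),\qquad R=\lim_{N\to\infty}R_N. \tag{2}$$

By a Schur complement, each $R_N$ is a semidefinite program. The sequence is nonnegative and nondecreasing.

**Theorem 1 (Algebraic classification).** *Support inclusion holds if and only if $\Delta$ and all $K_j$ belong to $\mathcal A$. A pair is in Regime 1, 2 or 3 precisely when $R=0$, $R=\infty$ or $0<R<\infty$, respectively.*

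The proof is in Appendix A2. The statement about Regime 1 rests on the criterion $\Delta,K_j\in\mathcal A_1$ of [9, Theorem 2].

## 4. The sharp law for the resolution time

Our main result identifies $R$ as the missing constant.

**Theorem 2 (Exact gain from shorter resolution time).** *Suppose that support inclusion holds. For every $\delta>0$ there are $s_0,t_0,c>0$, depending only on $\delta$ and the generators, such that the following hold for all $0<s_{\min}\le s_0$ and $t\ge t_0$.*

1. *Some parallel protocol has $\alpha\le e^{-ct}$ and $\beta\le s_{\min}^{(R-\delta)t}$.*
2. *Every adaptive protocol with $\beta\le s_{\min}^{(R+\delta)t}$ has $\alpha\ge1-e^{-ct}$.*

*Consequently, for every $0<\varepsilon<1$,*

$$\lim_{t\to\infty,\ s_{\min}\to0}\ \frac{-\log\beta^{(s_{\min})}_{\varepsilon,t}}{t\log(1/s_{\min})}=R, \tag{3}$$

*with no relation imposed between $t$ and $s_{\min}$.*

For achievability, we turn a dual optimiser of (2) into a state of many probes entangled with a counter. A suitable overlap with the output is a wave packet on the counter, which travels at speed $R_N$ under the null hypothesis. Under the alternative, each step in that direction costs a factor $s_{\min}$ in probability (Appendix A3).

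For the converse, we embed the Kraus operators of the null hypothesis in a holomorphic family. This develops the argument of [9, Appendix A5], which uses one family linear in the parameter. We obtain asymptotically optimal families from (2) and apply the three-lines theorem to the whole adaptive protocol (Appendix A4).

## 5. Reduction to one semidefinite program

In many cases the limit in (2) is reached at a known level.

**Theorem 3 (Finite termination).** *Suppose that support inclusion holds and that $\mathcal A$ is closed under adjoints. Then $R=R_N$ for $N=\max\{1,q-1\}$, and $q\le2d^2$. The algebra $\mathcal A$ is closed under adjoints whenever $e^{s\mathcal L_2}$ has full Kraus rank for some $s>0$, and whenever $\mathcal A_1$ is closed under adjoints.*

The proof uses positive matrix completion (Appendix A2). For example, if $\mathbb 1$, the $L_j$ and the products $L_iL_j$ span all matrices, then for every null hypothesis

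$$R=\min\ \lambda_{\max}\begin{pmatrix}0&F\\F^*&\sum_jD_j^*D_j\end{pmatrix},\qquad D_j\in K_j+\mathcal A_1,\quad F\in\Delta+\sum_jK_j^*D_j+\mathcal A_1. \tag{4}$$

This resembles the minimisation over Kraus representations in quantum metrology [12,13].

## 6. A strong converse for the Stein exponent

In Regime 1, the relevant scale is $t$ alone. At fixed tolerance, the bounds of [9] place the exponent between $\gamma$ and $\gamma/(1-\varepsilon)$. The lower value is correct.

**Theorem 4 (Strong converse).** *For any two Lindbladians and every $0<\varepsilon<1$,*

$$\lim_{t\to\infty}-\tfrac1t\log\beta_{\varepsilon,t}=\gamma .$$

*If $\gamma<r<\infty$, there is $c>0$ such that every protocol with $\beta\le e^{-rt}$ has $\alpha\ge1-e^{-ct}$.*

The differential formula of [9, Theorem 1] therefore gives the exponent at every tolerance. Our proof follows the amplification argument of Wang and Yang [5], which is closely related to that of [8]. What we add is uniformity in the duration of the calls (Appendix A5).

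## 7. Examples

For $\mathcal L_1=0$, the first level is $R_1=g$, where $g=\min_{W\in\mathcal A_1}\|G_2-W\|$ is the quantity that fixes the threshold time in [9, Theorem 4]. The examples below, verified in Appendix A6, show that $R$ can equal $g$ or exceed it.

### 7.1 Generalised amplitude damping

Let the alternative have jumps $\sqrt{\mu_-}|0\rangle\langle1|$ and $\sqrt{\mu_+}|1\rangle\langle0|$ with $\mu_\pm>0$, and no Hamiltonian. Let the null hypothesis have jumps of the same form with rates $\nu_\pm\ge0$, and Hamiltonian $\omega\sigma_z/2$. Put $\varkappa^2=\omega^2+\frac14(\mu_+-\mu_--\nu_++\nu_-)^2$. Then $R=0$ if $\varkappa=0$, and otherwise

$$R=\frac{\varkappa^2}{\nu_++\nu_-+2\sqrt{\nu_+\nu_-+\varkappa^2}}. \tag{5}$$

For the identity null hypothesis, which is the main example of [9], this gives $R=g$ and

$$\beta^{(s_{\min})}_{\varepsilon,t}=s_{\min}^{\,(|\mu_+-\mu_-|/4+o(1))\,t}.$$

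For comparison, one Zeno run of length $\tau$ in [9] succeeds with probability $\sin^2(g\tau)$ under the null hypothesis and $O(s_{\min})$ under the alternative. Counting successes in independent runs yields the rate $\max_\tau\sin^2(g\tau)/\tau\approx0.72\,g$, which is below the optimum.

### 7.2 Driven dephasing

Let $\mathcal L_1=0$, and let the alternative have Hamiltonian $\Omega\sigma_x/2$ and jump $\sqrt\kappa\,\sigma_z$, with $\Omega,\kappa>0$. Then

$$g=\Omega/2,\qquad R=3\Omega/2 .$$

The factor three arises because $\sigma_x$ first appears in $\mathcal A_4$. Thus the higher levels of (2) are needed, and the threshold time does not determine $R$.

## 8. Discussion and outlook

Theorems 2 and 4 give the leading asymptotics of the optimal error, at every fixed tolerance, in both regimes where no finite protocol attains zero error.

Several questions remain. When $\mathcal A$ is not closed under adjoints, (3) still holds, but we do not know whether the sequence $R_N$ terminates. Our protocol ends with a collective measurement, and a simple sequential implementation would be desirable. We have not determined the subleading terms, or the threshold time for a general null hypothesis.

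# Appendix

## A1. Preliminaries

Operators carry the operator norm, $\operatorname{Re}W=(W+W^*)/2$, and inner products are linear in the second argument. The letter $C$ denotes constants independent of $s$, $s_{\min}$, the total time and the protocol. Its value may change between lines.

We write $\mathcal N\preceq\mathcal M$ if $\mathcal M-\mathcal N$ is completely positive. For a map $\mathcal N$ with Kraus operators $W_i$ and a linear functional $\ell$ on operators, put $\mathcal N[\ell]=\sum_i|\ell(W_i)|^2$. This is the quadratic form of the Choi matrix. Hence $\mathcal N\preceq\mathcal M$ if and only if $\mathcal N[\ell]\le\mathcal M[\ell]$ for all $\ell$.

Choose words $B_0=\mathbb 1,B_1,B_2,\dots$ of weights $w_p\le q$ such that those with $w_p\le k$ form a basis of $\mathcal A_k$ for every $k$. Define

$$\mathcal B_s(\rho)=\sum_{p\ge1}s^{w_p}B_p\rho B_p^*,\qquad \mathcal E^{(i)}_s(\rho)=e^{-sG_2}\,e^{s\mathcal L_i}(\rho)\,e^{-sG_2^*}.$$

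**Lemma A1.** *For every $s>0$, the Kraus operators of $\mathcal E^{(2)}_s$ span $\mathcal A$. There are $c_0,C_0>0$ such that, for small $s$,*

$$(1-C_0s)\operatorname{id}+c_0\mathcal B_s\ \preceq\ \mathcal E^{(2)}_s\ \preceq\ (1+C_0s)\operatorname{id}+C_0\mathcal B_s. \tag{A1}$$

**Proof.** With $L_j(u)=e^{-u\operatorname{ad}}(L_j)$, the Dyson series gives

$$\mathcal E^{(2)}_s[\ell]=|\ell(\mathbb 1)|^2+\sum_{n\ge1}\sum_{j_1,\dots,j_n}\int_{0<v_1<\dots<v_n<1}\big|s^{n/2}\ell\big(L_{j_n}(sv_n)\cdots L_{j_1}(sv_1)\big)\big|^2\,dv .$$

Expand the function inside the modulus in monomials of $v$. Each monomial corresponds to one word $W$, of weight $w(W)$, and its coefficient is a fixed nonzero multiple of $s^{w(W)/2}\ell(W)$. Thus $\mathcal E^{(2)}_s[\ell]=0$ exactly when $\ell$ vanishes on $\mathcal A$, which proves the first claim.

Regard the sum over $n\ge1$ as the squared norm of a vector $x+y$ in a direct sum of $L^2$ spaces, where $x$ collects the words of weight at most $q$. Distinct monomials are linearly independent, so $\|x\|^2$ is bounded above and below by constant multiples of

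$$\sum_{1\le w(W)\le q}s^{w(W)}|\ell(W)|^2.$$

This sum is at least $\mathcal B_s[\ell]$. Expanding each word in the basis shows that it is at most $C(s|\ell(\mathbb 1)|^2+\mathcal B_s[\ell])$.

The number and the norms of words grow at most exponentially with the weight. For small $s$, therefore,

$$\|y\|^2\le Cs^{q+1}\sum_{p\ge0}|\ell(B_p)|^2\le Cs\big(|\ell(\mathbb 1)|^2+\mathcal B_s[\ell]\big).$$

Now use $\frac12\|x\|^2-\|y\|^2\le\|x+y\|^2\le2\|x\|^2+2\|y\|^2$. ∎

We pad the list $(K_j)_{j\ge1}$ with zeros until it has at least $d^2$ entries. This leaves $R_N$ unchanged, since the additional $D_{j,k}$ are optimally zero.

**Lemma A2.** *The map $\mathcal E^{(1)}_s$ has Kraus operators*

$$\mathbb 1+s\Delta+Z_0(s),\qquad \sqrt s\,K_j+Z_j(s)\quad(j\ge1), \tag{A2}$$

*with $Z_0(s)=O(s^2)$ and $Z_j(s)=O(s)$.*

**Proof.** The first operator is the no-jump term $e^{-sG_2}e^{sG_1}$. The rest of the Dyson series has Choi matrix $J=s\mathbf K\mathbf K^*+O(s^2)\ge0$, where the columns of $\mathbf K$ are the vectorised $K_j$. Because of the padding, $\mathbf K=(\mathbf K\mathbf K^*)^{1/2}U$ for some $U$ with $UU^*=\mathbb 1$. The columns of $J^{1/2}U$ are then Kraus vectors for $J$. They differ from those of $\sqrt s\,\mathbf K$ by $O(s)$, since $\|P^{1/2}-Q^{1/2}\|\le\|P-Q\|^{1/2}$ for $P,Q\ge0$. ∎

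## A2. Algebraic properties of the resolution exponent

For a given admissible sequence, $M_N$ is the compression of $M_{N+1}$ to the indices $0,\dots,N$. Hence $R_N$ is nondecreasing. The $(0,0)$ block of $M_N$ vanishes, its $(0,k)$ block is $F_k$, and its $(k,k)$ block is $\sum_j\sum_{i\le k}D_{j,i}^*D_{j,i}$. Thus $M_N\le\lambda$ implies

$$\|F_k\|\le\lambda\quad(k\le N),\qquad \sum_j\sum_{k\le N}D_{j,k}^*D_{j,k}\le\lambda. \tag{A3}$$

In particular, the minimum in (2) exists. If $R<\infty$, a diagonal argument applied to the minimisers gives an infinite admissible sequence with

$$M_N\le R\quad\text{for all }N. \tag{A4}$$

**Proof of Theorem 1.** Let $\mathcal A'$ be the algebra built from $G_1$ and the $K_j$ in the same way as $\mathcal A$. By Lemma A1 applied to each generator, support inclusion means that $U_s\mathcal A'\subseteq\mathcal A$ for all $s>0$, where $U_s=e^{-sG_2}e^{sG_1}$. If this holds, then $U_sK_j$ and $(U_s-\mathbb 1)/s$ lie in $\mathcal A$. Letting $s\to0$ gives $K_j,\Delta\in\mathcal A$.

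Conversely, suppose $K_j,\Delta\in\mathcal A$. Then $[G_1,\cdot\,]=\operatorname{ad}+[\Delta,\cdot\,]$ preserves $\mathcal A$, so $\mathcal A'\subseteq\mathcal A$. Also $U_s\in\mathcal A$, since $U_0=\mathbb 1$ and $\frac{d}{ds}U_s=e^{-s\operatorname{ad}}(\Delta)U_s$. This proves the first statement.

If $K_j,\Delta\in\mathcal A$, choose $D_{j,k}=K_j$ and $F_k=k(\Delta+\sum_jK_j^*K_j)$ for $k<q$, put $D_{j,q}=-(q-1)K_j$, and set all other terms to zero. This sequence is admissible and finitely supported, so $R<\infty$.

If $R<\infty$, take the sequence in (A4). By (A3), $D_{j,k}\to0$ and $F_k$ is bounded. The first relation in (1) gives $K_j\in\mathcal A$. Dividing the second by $k$ and letting $k\to\infty$ gives $\Delta\in\mathcal A$. So $R=\infty$ exactly in Regime 2.

Finally, $R=0$ forces $D_{j,1}=F_1=0$ by (A3), and hence $K_j,\Delta\in\mathcal A_1$. Conversely, these inclusions make the zero sequence admissible. By [9, Theorem 2], they characterise Regime 1. ∎

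**Proof of Theorem 3.** Let $N\ge\max\{1,q-1\}$ and take a minimiser at level $N$. By Theorem 1 and closure under adjoints, all its terms lie in $\mathcal A$. For $k=N+1$, condition (1) says only that $F_k,D_{j,k}\in\mathcal A$.

Let $\mathsf D$ be the column formed by the $\mathsf D_j$. The inequality $M_N\le R_N$ is equivalent to

$$P^{(N)}=\begin{pmatrix}R_N-\mathsf F-\mathsf F^*&\mathsf D^*\\ \mathsf D&\mathbb 1\end{pmatrix}\ge0 .$$

Consider the analogous matrix $P$ at level $N+1$, with the same number $R_N$. Label its two groups of block indices by $x_0,\dots,x_{N+1}$ and $y_0,\dots,y_{N+1}$. Partition them into $I_1=\{x_0,y_0\}$, $I_3=\{x_{N+1}\}$ and the remainder $I_2$. The new variables are exactly the entries of $P_{13}$.

The principal submatrix on $I_1\cup I_2$ is $P^{(N)}\oplus\mathbb 1$, and the one on $I_2\cup I_3$ is $P^{(N)}$. Both are positive. We use the standard completion $P_{13}=P_{12}P_{22}^{+}P_{23}$ [14], where $+$ denotes the pseudoinverse. The Schur complement of $P_{22}$ is then block diagonal with positive blocks, so $P\ge0$. Since $P_{22}^+$ is a polynomial in $P_{22}$, the new entries lie in $\mathcal A$. Hence $R_{N+1}=R_N$.

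If $\mathcal A_{k+2}=\mathcal A_k$, then $\mathcal A_k$ is invariant under $\operatorname{ad}$ and under left multiplication by each $L_j$. By the Leibniz rule it is invariant under left multiplication by every letter, so it equals $\mathcal A$. Counting dimensions gives $q\le2d^2$.

By Lemma A1, full Kraus rank means that $\mathcal A$ contains all matrices. If instead $\mathcal A_1$ is closed under adjoints, then $G_2^*+G_2\in\mathcal A$, so $[G_2^*,\cdot\,]$ preserves $\mathcal A$. The adjoint of every letter therefore lies in $\mathcal A$. ∎

## A3. Parallel protocols attaining the exponent

We first construct one block of fixed total time, and then repeat it.

**Proposition A1.** *Let $0<\eta<R_N$. There is $T>0$ such that, for all sufficiently small $s$, a parallel protocol with $\lfloor T/s\rfloor$ calls of duration $s$ has $\alpha\le\eta$ and $\beta\le s^{(R_N-\eta)T}$.*

**Proof.** *Step 1: the dual optimiser.* The function $\operatorname{Tr}(\varrho M_N)$ is linear in the state $\varrho$ and convex in the admissible sequence. By Sion's minimax theorem, there is a state $\varrho$ for which its infimum over sequences is $R_N$. A minimiser of (2) attains this infimum, and we fix one.

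Purify $\varrho$ as $a=\sum_la_l\otimes|l\rangle$, with $a_l$ in $A\otimes E$ for an auxiliary system $E$. Put $b_j=\mathsf D_ja=\sum_lb_{j,l}\otimes|l\rangle$, and define

$$a(z)=\sum_la_lz^l,\qquad b_j(z)=\sum_lb_{j,l}z^l,\qquad u_j(z)=K_ja(z)+(1-z)b_j(z).$$

For $|z|=1$ and an operator $W$ on $A$, set

$$\phi(z;W)=\langle a(z),Wa(z)\rangle,\quad \chi_j(z;W)=\langle b_j(z),Wa(z)\rangle,\quad \psi_j(z;W)=\langle u_j(z),Wa(z)\rangle .$$

We extend these as Laurent polynomials to $z\neq0$. Their coefficients $\phi_k,\chi_{j,k},\psi_{j,k}$ of $z^k$ vanish for $k>N$. Since $\psi_{j,k}(W)=\phi_k(K_j^*W)+\chi_{j,k}(W)-\chi_{j,k+1}(W)$, we have

$$\Sigma_{j,k}(W):=\sum_{i\ge k}\psi_{j,i}(W)=\sum_{i\ge k}\phi_i(K_j^*W)+\chi_{j,k}(W). \tag{A5}$$

The minimised function is

$$\langle a,M_Na\rangle=2\operatorname{Re}\sum_{k\ge1}\phi_k(F_k)+\sum_j\|b_j\|^2 .$$

For $W\in\mathcal A_k$, two variations preserve (1). We may add $W$ to $F_k$. We may also add $W$ to $D_{j,k}$ and $K_j^*W$ to every $F_i$ with $i\ge k$. Stationarity under complex multiples of these variations shows that $\phi_k$ and $\Sigma_{j,k}$ vanish on $\mathcal A_k$ for $k\ge1$. The same then holds for $\psi_{j,k}=\Sigma_{j,k}-\Sigma_{j,k+1}$. Equivalently, for $w\ge1$,

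$$W\in\mathcal A_w\quad\Longrightarrow\quad \phi(z;W)\text{ and }\psi_j(z;W)\text{ contain no power above }z^{w-1}. \tag{A6}$$

In particular, the real function $\|a(z)\|^2=\phi(z;\mathbb 1)$ is constant on the circle, and so equals one.

Let $c(z)=\phi(z;\Delta)+\sum_j\psi_j(z;K_j)$, with coefficients $c_k$. By (1), (A5) and stationarity,

$$\sum_{k\ge1}\phi_k(F_k)=\sum_{k\ge1}k\phi_k(\Delta)+\sum_{j}\sum_{i\ge1}\big[\Sigma_{j,i}(K_j)-\chi_{j,i}(D_{j,i})\big]=\sum_{k\ge1}kc_k-\sum_j\|b_j\|^2 .$$

Therefore

$$R_N=2\operatorname{Re}\sum_{k\ge1}kc_k-\sum_j\|b_j\|^2. \tag{A7}$$

*Step 2: the speed of the wave packet.* Choose a polynomial $m(z)$ in $1/z$ satisfying $2\operatorname{Re}m(z)=\sum_j\|u_j(z)\|^2-2\operatorname{Re}\phi(z;G_2)$ on the circle. Put $h=c-m$. Using $G_1+G_1^*=-\sum_jK_j^*K_j$, we find

$$2\operatorname{Re}h(z)=-\sum_j\|u_j(z)-K_ja(z)\|^2=-|1-z|^2\sum_j\|b_j(z)\|^2\qquad(|z|=1). \tag{A8}$$

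Thus $h(1)$ is imaginary and $h'(1)$ is real.

Let $y_k$ be the Fourier coefficients of $\sum_j\|b_j(z)\|^2$. Then (A8) reads $h_k+\overline{h_{-k}}=y_{k-1}-2y_k+y_{k+1}$. Since $h_k=c_k$ for $k\ge1$,

$$h'(1)=\operatorname{Re}\sum_{k\ge1}k\big(2c_k-y_{k-1}+2y_k-y_{k+1}\big)=2\operatorname{Re}\sum_{k\ge1}kc_k-y_0=R_N,$$

by (A7). Hence $h(e^{i\vartheta})=h(1)+iR_N\vartheta+O(\vartheta^2)$.

Put $n_0=\lceil T^{2/3}\rceil$, $k_1=\lfloor R_NT\rfloor$, $k_0=k_1-n_0$ and $v(z)=n_0^{-1/2}\sum_{k=0}^{n_0-1}z^k$. Norms of functions on the circle are $L^2$ norms for the uniform probability measure, so $\|v\|=1$. Since $|v(e^{i\vartheta})|^2\le\pi^2/(n_0\vartheta^2)$ for $|\vartheta|\le\pi$, the mass of $|v|^2$ outside $|\vartheta|\le T^{-3/5}$ is $O(T^{-1/15})$. Inside this arc, $Th(e^{i\vartheta})=Th(1)+ik_1\vartheta+O(T^{-1/5})$. As $|e^{Th}|\le1$ by (A8), it follows that

$$\|ve^{Th}-e^{Th(1)}z^{k_1}v\|\to0\qquad(T\to\infty).$$

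Let $\Pi$ project onto the powers $z^k$ with $k\ge k_1$. It fixes $z^{k_1}v$. We can therefore fix $T$ so large that

$$\|\Pi(ve^{Th})\|^2>1-\eta,\qquad k_0>(R_N-\eta)T. \tag{A9}$$

*Step 3: the protocol.* Let $n=\lfloor T/s\rfloor$. Identify $z^k$ with the basis vector $|k\rangle$ of a counter register. The polynomial $v(z)a(z)^{\otimes n}$ is then a unit vector on $(AE)^{\otimes n}$ and a finite counter. We use it as the input and apply one call to each copy of $A$.

Let $V_1$ be the Stinespring isometry of $e^{s\mathcal L_1}$ whose components are $e^{sG_2}$ times the operators (A2). For the alternative, define

$$V_2=e^{sG_2}\Big(\mathbb 1\otimes|0\rangle+\sqrt{C_0}\sum_{p\ge1}s^{w_p/2}B_p\otimes|p\rangle\Big).$$

Put $\Psi_i(z)=v(z)(V_ia(z))^{\otimes n}$. Let $\rho$ and $\sigma$ be the operators obtained from $\Psi_1$ and $\Psi_2$ by tracing out the dilation spaces. Then $\rho$ is the output under the null hypothesis. By (A1), the output under the alternative is at most $e^{C_0T}\sigma$.

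Set $\lambda=s^{-k_0}$ and $P=(\rho-\lambda\sigma)_+$. We accept the null hypothesis on the support projection $Q$ of $P$. Since $\operatorname{Tr}Q(\rho-\lambda\sigma)=\operatorname{Tr}P\ge0$,

$$1-\alpha\ge\operatorname{Tr}P,\qquad \beta\le e^{C_0T}s^{k_0}. \tag{A10}$$

*Step 4: the type-I error.* We apply Douglas factorisation [15] to $\rho\le\lambda\sigma+P$, in the manner of [5,6,16]. Let $S_i$ be the coefficient matrix of $\Psi_i$, with columns indexed by the dilation space. Then $S_1S_1^*\le\lambda S_2S_2^*+P$, so $S_1=\sqrt\lambda\,S_2U+P^{1/2}U'$ for some contractions $U,U'$. In vector form,

$$\Psi_1=(\mathbb 1\otimes\mathsf C)\Psi_2+\xi,\qquad \|\mathsf C\|\le\sqrt\lambda,\qquad \|\xi\|^2\le\operatorname{Tr}P, \tag{A11}$$

where $\mathsf C$ acts only between the dilation spaces. In particular, $\mathsf C$ does not depend on $z$.

For $|z|=1$, define

$$\Xi(z)=e^{-sG_2^*}\Big(a(z)\otimes|0\rangle+\sqrt s\sum_{j\ge1}u_j(z)\otimes|j\rangle\Big),\qquad (\mathcal W\Psi)(z)=e^{-nsm(z)}\langle\Xi(z)^{\otimes n},\Psi(z)\rangle .$$

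Uniformly on the circle,

$$\|\Xi(z)\|^2=1+2s\operatorname{Re}m(z)+O(s^2),\qquad \langle\Xi(z),V_1a(z)\rangle=1+sc(z)+O(s^{3/2}).$$

Hence, as $s\to0$,

$$\|\mathcal W\|\le1+o(1),\qquad \mathcal W\Psi_1\to ve^{Th}. \tag{A12}$$

On the other hand, $\mathcal W(\mathbb 1\otimes\mathsf C)\Psi_2=vf$, where $f(z)=e^{-nsm(z)}\operatorname{Tr}[\mathsf C\,\Gamma(z)^{\otimes n}]$ and, for $p,j\ge1$,

$$\Gamma_{00}=1,\quad \Gamma_{p0}=\sqrt{C_0}\,s^{w_p/2}\phi(z;B_p),\quad \Gamma_{0j}=\sqrt s\,\psi_j(z;\mathbb 1),\quad \Gamma_{pj}=\sqrt{C_0}\,s^{(w_p+1)/2}\psi_j(z;B_p).$$

These formulas make $f$ holomorphic for $z\ne0$.

On the circle $|z|=s^{-1/2}$, (A6) gives $\Gamma_{p0},\Gamma_{0j}=O(\sqrt s)$ and $\Gamma_{pj}=O(s)$. So $\Gamma$ differs by $O(s)$ from the product of its zeroth column and zeroth row, and its trace norm is at most $1+Cs$. Since $m$ is bounded for $|z|\ge1$, we obtain $|f|\le e^{CT}\sqrt\lambda$ on this circle. Cauchy's estimate bounds the Laurent coefficients by

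$$|f_k|\le e^{CT}s^{(k-k_0)/2}.$$

The polynomial $v$ has degree $n_0-1$, so only coefficients with $k>k_0$ enter $\Pi(vf)$. Hence $\Pi(vf)\to0$ as $s\to0$. Applying $\Pi\mathcal W$ to (A11) and using (A12) gives

$$\liminf_{s\to0}\operatorname{Tr}P\ge\|\Pi(ve^{Th})\|^2 .$$

Together with (A9) and (A10), this proves the proposition. ∎

**Proof of Theorem 2, part 1.** If $R\le\delta$, always accept. Otherwise choose $N$ and $0<\eta<\min\{1/2,R_N\}$ with $(1-2\eta)(R_N-\eta)>R-\delta$. Run the block of Proposition A1 with $s=s_{\min}$ independently $n'=\lfloor t/T\rfloor$ times. Accept if at least $(1-2\eta)n'$ runs accept. Hoeffding's inequality and a union bound over sets of runs give

$$\alpha\le e^{-2\eta^2n'},\qquad \beta\le2^{n'}s_{\min}^{(1-2\eta)(R_N-\eta)Tn'} .$$

These imply the stated bounds for all large $t$ and all small $s_{\min}$. ∎

## A4. The converse for adaptive protocols

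Throughout this section $R<\infty$, so $\Delta,K_j\in\mathcal A$. Call an operator-valued holomorphic function *graded* if its Taylor coefficient of $z^k$ lies in $\mathcal A_{k+1}$ for all $k\ge0$. This property is preserved by linear combinations, by rescaling $z$, and by multiplication with scalar polynomials. Every function $z^qW$ with $W\in\mathcal A$ is graded.

The next lemma converts (2) into a holomorphic deformation of the null generator. Inequality (A15) in its proof is an analogue of Julia's lemma.

**Lemma A3.** *For every $R'>R$ there are $r>1$ and graded functions $X,Y_j$, holomorphic near $\{|z|\le r\}$, such that $X(1)=\Delta$, $Y_j(1)=K_j$ and*

$$\Lambda(z):=2\operatorname{Re}\big(G_2+X(z)\big)+\sum_jY_j(z)^*Y_j(z)<2R'\log r\qquad(|z|=r). \tag{A13}$$

**Proof.** If $R=0$, the constant functions are graded and give $\Lambda=0$. Assume $R>0$.

We parametrise

$$Y_j=K_j-D_j,\qquad X=\Delta+\sum_jK_j^*D_j-F,$$

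and call the pair $(F,D)$ *compatible* if $X$ and all $Y_j$ are graded. Here $D$ is the column formed by the $D_j$. Substitution gives

$$\Lambda=D^*D-2\operatorname{Re}F. \tag{A14}$$

We need a compatible pair that vanishes at $z=1$ and satisfies (A13).

Take the sequence in (A4). By (A3), the series

$$D_j(z)=(1-z)\sum_{k\ge1}D_{j,k}z^{k-1},\qquad F(z)=(1-z)^2\sum_{k\ge1}F_kz^{k-1}+R(1-z)\mathbb 1$$

converge for $|z|<1$. This pair is compatible, by (1) and the identities

$$1=(1-z)\sum_{k\ge1}z^{k-1}=(1-z)^2\sum_{k\ge1}kz^{k-1},\qquad D_j(z)=(1-z)^2\sum_{k\ge1}\Big(\sum_{i\le k}D_{j,i}\Big)z^{k-1}.$$

Fix $|z|<1$ and vectors $\xi,y$. Put $a_0=y-\xi$ and $a_l=(1-z)z^{l-1}\xi$ for $l\ge1$. We apply (A4) to $(a_0,\dots,a_N)$ and let $N\to\infty$, which is justified by geometric decay and (A3). In the limit,

$$(\mathsf D_ja)_l=z^lD_j(z)\xi,\qquad (\mathsf Fa)_l=z^l\Big(\frac{F(z)}{1-z}-R\Big)\xi,$$

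$$\sum_l\bar z^{\,l}a_l=y-\frac{1-\bar z}{1-|z|^2}\,\xi,\qquad \|a\|^2=\|y\|^2-2\operatorname{Re}\langle y,\xi\rangle+\frac{2\operatorname{Re}(1-z)}{1-|z|^2}\|\xi\|^2 .$$

The inequality $2\operatorname{Re}\langle a,\mathsf Fa\rangle+\sum_j\|\mathsf D_ja\|^2\le R\|a\|^2$ thus becomes

$$2\operatorname{Re}\frac{\langle y,F(z)\xi\rangle}{1-z}+\frac{\langle\xi,\Lambda(z)\xi\rangle}{1-|z|^2}\le R\|y\|^2. \tag{A15}$$

Taking $y=0$ gives $\Lambda(z)\le0$ in the unit disc.

Next let $z=x\in(0,1)$. Choose a unit vector $\xi$ with $\|F(x)\xi\|=\|F(x)\|$ and put $y=F(x)\xi/(R(1-x))$. Since $-\Lambda(x)\le2\|F(x)\|$, (A15) gives the first of the estimates

$$\|F(x)\|\le2R\,\frac{1-x}{1+x},\qquad \|D(x)\|^2=o(1-x)\quad(x\to1). \tag{A16}$$

For the second, (A3) gives $\sum_k\|D_{j,k}\|^2<\infty$. For any fixed $n$, the terms with $k\le n$ contribute $O(1-x)$ to $\|D_j(x)\|$. By Cauchy–Schwarz, the others contribute at most $\big((1-x)\sum_{k>n}\|D_{j,k}\|^2\big)^{1/2}$.

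It remains to pass beyond the unit circle and to enforce the value at $1$. The constant pair $F^0=\Delta+\sum_jK_j^*K_j$, $D_j^0=K_j$ is compatible, since it corresponds to $X=Y_j=0$. Let $C_1=2\|F^0\|+18\|D^0\|^2$. For $0<\tau<1$ and $w=z^q$, define

$$\begin{aligned}\widetilde D(z)&=(1-\tau)\big[D(xz)-wD(x)\big]+\tau(1-w)^2D^0,\\ \widetilde F(z)&=(1-\tau)\big[F(xz)-wF(x)\big]+\tau(1-w)^2F^0+C_1\tau(1-w)\mathbb 1 .\end{aligned}$$

This pair is holomorphic for $|z|<1/x$ and vanishes at $z=1$. It is also compatible. Indeed, the convex combination of $(F(xz),D(xz))$ and $(F^0,D^0)$ is compatible. The other terms change $X$ and $Y_j$ only by a scalar polynomial and by $z^q$ times $\mathcal A$-valued polynomials.

By convexity of the squared norm,

$$\widetilde D(z)^*\widetilde D(z)\le(1-\tau)D(xz)^*D(xz)+2\tau|1-w|^4\|D^0\|^2+\frac2\tau|w|^2\|D(x)\|^2 .$$

For $|w|\le2$ we have $|1-w|^2\le9$. Using (A14), $\Lambda(xz)\le0$ and $|1-w|^2-2\operatorname{Re}(1-w)=|w|^2-1$, we obtain

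$$\widetilde\Lambda(z)\le2|w|\,\|F(x)\|+\frac2\tau|w|^2\|D(x)\|^2+C_1\tau(|w|^2-1).$$

Take $r=2-x$, which is less than $1/x$. By (A16), on $|z|=r$ the right-hand side is at most $(2R+2qC_1\tau+o(1))\log r$ as $x\to1$. Choose $\tau$ small, and then $x$ close to $1$. ∎

**Proof of Theorem 2, part 2.** Apply Lemma A3 with $R'=R+\delta/2$. By compactness, there is $\eta>0$ such that (A13) remains strict when $\sum_jY_j^*Y_j$ is multiplied by $r^{2\eta}$. Splitting long calls into equal parts, we may assume that all durations lie in $[s_{\min},2s_{\min})$.

Let $z=e^\zeta$, with $\zeta$ in the strip $\frac12\log s_{\min}\le\operatorname{Re}\zeta\le\log r$. With the remainders of Lemma A2, put

$$U_0(\zeta)=\mathbb 1+sX(z)+z^qZ_0(s),\qquad U_j(\zeta)=e^{\eta\zeta}\big(\sqrt s\,Y_j(z)+z^qZ_j(s)\big)\quad(j\ge1).$$

Let $\mathcal N_{s,\zeta}$ be the completely positive map with Kraus operators $e^{sG_2}U_j(\zeta)$, $j\ge0$. Then $\mathcal N_{s,0}=e^{s\mathcal L_1}$.

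On the right edge of the strip, for small $s$,

$$\mathcal N_{s,\zeta}^*(\mathbb 1)=\mathbb 1+s\Big[2\operatorname{Re}(G_2+X)+r^{2\eta}\sum_jY_j^*Y_j\Big]+O(s^{3/2})\le r^{2R's}\,\mathbb 1. \tag{A17}$$

On the left edge, $|z|\le\sqrt s$. Support inclusion and Lemma A1 imply that all $Z_j(s)$ lie in $\mathcal A$. The functions $X+z^qZ_0/s$ and $Y_j+z^qZ_j/\sqrt s$ are therefore graded, and they are bounded on the unit disc uniformly in $s$. For $p\ge1$, the $B_p$ coordinate of any such function $W$ is $O(|z|^{w_p-1})$. Hence, for every functional $\ell$,

$$\sqrt s\,|\ell(W(z))|\le C\big(\sqrt s\,|\ell(\mathbb 1)|+\mathcal B_s[\ell]^{1/2}\big).$$

Squaring, and bounding the cross term by the arithmetic–geometric mean inequality, we obtain for small $s$

$$|\ell(U_0)|^2\le(1+Cs)|\ell(\mathbb 1)|^2+\tfrac{c_0}2\mathcal B_s[\ell],\qquad \sum_{j\ge1}|\ell(U_j)|^2\le Cs^\eta\big(s|\ell(\mathbb 1)|^2+\mathcal B_s[\ell]\big).$$

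Once $Cs^\eta\le c_0/2$, the lower bound in (A1) gives

$$\mathcal N_{s,\zeta}\preceq e^{Cs}\,e^{s\mathcal L_2}. \tag{A18}$$

Now fix a protocol and replace each call of duration $s$ by $\mathcal N_{s,\zeta}$. Decompose the input into pure states, and decompose all instruments and the final measurement into Kraus operators. Each accepting history, together with a choice of all these indices and of the Kraus indices of the calls, determines an unnormalised output vector. Let $\Psi(\zeta)$ be the direct sum of these finitely many vectors. It is holomorphic and bounded on the strip. Its squared norm is the total accepting weight of the modified protocol, so $\|\Psi(0)\|^2=1-\alpha$.

The accepting weight is monotone under $\preceq$, and it is at most one when all calls are trace nonincreasing. The durations sum to at most $t$ along every history. Thus (A17) gives $\|\Psi\|^2\le r^{2R't}$ on the right edge, and (A18) gives $\|\Psi\|^2\le e^{Ct}\beta$ on the left edge.

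Put $\theta=\log r/(\log r+\frac12\log(1/s_{\min}))$, so that $r^{2(1-\theta)}=s_{\min}^{-\theta}$. The three-lines theorem yields

$$1-\alpha\le r^{2R't(1-\theta)}\big(e^{Ct}\beta\big)^\theta=\big(e^{Ct}s_{\min}^{-R't}\beta\big)^\theta .$$

Choose $s_0$ so small that $e^C\le s_{\min}^{-\delta/4}$ and $\theta\le1/2$ for $s_{\min}\le s_0$. If $\beta\le s_{\min}^{(R+\delta)t}$, then

$$1-\alpha\le s_{\min}^{\theta\delta t/4}=r^{-(1-\theta)\delta t/2}\le r^{-\delta t/4}.$$

This proves part 2. Once $e^{-ct}<\min\{\varepsilon,1-\varepsilon\}$, the two parts place the ratio in (3) within $\delta$ of $R$. ∎

## A5. The strong converse at unrestricted resolution

For $0<\theta<1$, let $\widetilde D_\theta$ be the sandwiched Rényi divergence of order $a=1/(1-\theta)$. Thus $\widetilde D_\theta=(a-1)^{-1}\log\widetilde Q$, where $\widetilde Q(\rho\|\sigma)=\operatorname{Tr}(\sigma^{-\theta/2}\rho\sigma^{-\theta/2})^a$. Write $\widetilde D_\theta^{\rm reg}$ for its regularised channel version. Let $E_\lambda(\mathcal N\|\mathcal M)$ be the supremum of $1-\alpha-\lambda\beta$ over single-use tests with a reference system. For a dilation operator $W$, let $\Phi_W$ be the associated completely positive map.

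We use three known results. In the last two, $V$ is a fixed Stinespring isometry of $\mathcal N$.

- **(a)** For states $\rho,\sigma$ on the input and any reference, $\widetilde D_\theta(\mathcal N(\rho)\|\mathcal M(\sigma))\le\widetilde D_\theta(\rho\|\sigma)+\widetilde D^{\rm reg}_\theta(\mathcal N\|\mathcal M)$ [17, Corollary 5.2].
- **(b)** For $\lambda\ge1$, there is $W$ with $\Phi_W\preceq\lambda\mathcal M$ and $\|V-W\|^2\le E_\lambda(\mathcal N\|\mathcal M)$ ([5, Lemma 2], based on [16]).
- **(c)** If $V=\sum_iW_i$ is a finite sum with $\Phi_{W_i}\preceq\lambda_i\mathcal M$, then $\exp\big(\frac\theta2\widetilde D_\theta^{\rm reg}(\mathcal N\|\mathcal M)\big)\le\sum_i\|W_i\|^{1-\theta}\lambda_i^{\theta/2}$ [5, Lemma 3].

**Proof of Theorem 4.** Monotonicity in $\varepsilon$ shows that the lower limit is at least $\gamma$. We may therefore assume $\gamma<\infty$. Define

$$\gamma_\theta=\limsup_{s\to0}\tfrac1s\widetilde D^{\rm reg}_\theta(e^{s\mathcal L_1}\|e^{s\mathcal L_2}),\qquad \gamma_+=\inf_\theta\gamma_\theta .$$

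Let $E_\lambda(T)$ be the supremum of $1-\alpha-\lambda\beta$ over all protocols of total time at most $T$.

*Step 1: a bound uniform in the duration.* Let $1\le\lambda_0\le\lambda_1\le\dots$ tend to infinity, and put $\epsilon_i=E_{\lambda_i}(T)^{1/2}$. Apply (b) to $\lfloor T/s\rfloor$ parallel calls of duration $s$, obtaining $W_i$ at level $\lambda_i$. By support inclusion, $W_i=V$ for large $i$. Also $\Phi_{W_i-W_{i-1}}\preceq2\Phi_{W_i}+2\Phi_{W_{i-1}}$. Apply (c) to $V=W_0+\sum_{i\ge1}(W_i-W_{i-1})$ and let $s\to0$. This gives

$$e^{\theta T\gamma_\theta/2}\le2\lambda_0^{\theta/2}+\sum_{i\ge1}(\epsilon_{i-1}+\epsilon_i)^{1-\theta}(4\lambda_i)^{\theta/2}. \tag{A19}$$

*Step 2: finiteness of $\gamma_+$.* By [9, Appendix A3], the generators have representations $\mathcal L_i(\rho)=G\rho+\rho G^*+\mathcal J_i(\rho)$ with a common drift and completely positive maps $\mathcal J_1\preceq M\mathcal J_2$, for some $M\ge1$. Put $\kappa=\|\mathcal J_1^*(\mathbb 1)\|$.

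Expand all calls of a protocol in Dyson series. Let $p^{(i)}_k$ be the probability of accepting with $k$ jumps in total under hypothesis $i$. Then $p_k^{(1)}\le M^kp_k^{(2)}$. Moreover, $\sum_kM^kp_k^{(1)}\le e^{(M-1)\kappa T}$, because $e^{s(\mathcal L_1+(M-1)\mathcal J_1)}$ increases the trace of a positive operator by a factor of at most $e^{(M-1)\kappa s}$. Only terms with $M^k>\lambda$ contribute positively to $\sum_k(p_k^{(1)}-\lambda p_k^{(2)})$. Hence

$$E_\lambda(T)\le e^{(M-1)\kappa T}/\lambda .$$

With $T=1$ and $\lambda_i=e^i$, the series in (A19) converges for $\theta<1/2$. So $\gamma_+<\infty$.

*Step 3: adaptive protocols.* Split a call of duration $s$ into $n$ equal parts, apply (a), and let $n\to\infty$. The call multiplies $\widetilde Q$ by at most $e^{(a-1)\gamma_\theta s}$, and by homogeneity this also holds for subnormalised states. By data processing, an instrument does not increase the sum of $\widetilde Q$ over its outcomes. Induction over the protocol tree gives

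$$\sum_he^{-(a-1)\gamma_\theta t_h}\,\widetilde Q(\rho_h\|\sigma_h)\le1,$$

where $\rho_h,\sigma_h$ are the subnormalised outputs for history $h$ and $t_h\le t$ is its total time. Data processing to the final decision gives $(1-\alpha)^a\beta^{1-a}\le e^{(a-1)\gamma_\theta t}$. Therefore

$$1-\alpha\le(e^{\gamma_\theta t}\beta)^\theta,\qquad E_\lambda(T)\le(e^{\gamma_\theta T}/\lambda)^\theta, \tag{A20}$$

where the second bound uses that $1-\alpha-\lambda\beta>0$ forces $\beta<1/\lambda$. Both claims of the theorem follow from (A20) once we show $\gamma_+\le\gamma$.

*Step 4: amplification.* Suppose $\gamma<r<\gamma_+$. The bound $-\log\beta\le(T\gamma+\log2)/(1-\alpha)$ from [9, Theorem 2] gives

$$E_{e^{rT}}(T)\le\frac{\gamma+T^{-1}\log2}{r}.$$

Fix $u,\eta>0$ and choose $\theta_0$ with $\gamma_{\theta_0}\le\gamma_++\eta$. Put $\lambda_0=e^{rT}$ and $\lambda_i=e^{(\gamma_++(i+1)\eta)T}$ for $i\ge1$. By (A20), $\epsilon_i\le e^{-\theta_0i\eta T/2}$ for $i\ge1$.

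Take $\theta=u/T$ in (A19) and let $T\to\infty$. The terms with $i\ge2$ are bounded by a geometric series whose sum tends to zero. Since $\gamma_\theta\ge\gamma_+$, we obtain

$$e^{u\gamma_+/2}\le2e^{ur/2}+\sqrt{\gamma/r}\;e^{u(\gamma_++2\eta)/2}.$$

Divide by the left-hand side, let $\eta\to0$, and then let $u\to\infty$. This gives $1\le\sqrt{\gamma/r}$, a contradiction. ∎

## A6. Examples

### A6.1 Generalised amplitude damping

Here $\mathcal A_1$ consists of the matrices with equal diagonal entries, and $\mathcal A_2$ contains all matrices. So (4) applies, and $|\Delta_{00}-\Delta_{11}|=\varkappa$. Label the null jumps by $\pm$, and put $y_+=\langle1|D_+|0\rangle$ and $y_-=\langle0|D_-|1\rangle$. The constraints in (4) are $D_\pm\in\mathcal A_1$ and

$$(F_{00}-\sqrt{\nu_+}\,y_+)-(F_{11}-\sqrt{\nu_-}\,y_-)=\Delta_{00}-\Delta_{11}. \tag{A21}$$

For $\lambda>0$, the inequality $M_1\le\lambda$ is equivalent to $F^*F+\lambda\sum_\pm D_\pm^*D_\pm\le\lambda^2$. Its diagonal entries imply

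$$|F_{00}|^2+\lambda|y_+|^2\le\lambda^2,\qquad |F_{11}|^2+\lambda|y_-|^2\le\lambda^2 .$$

These conditions are also sufficient when all other entries are set to zero, which the constraints allow. By Cauchy–Schwarz, the two brackets in (A21) then range over the centred discs of radii $\sqrt{\lambda(\lambda+\nu_\pm)}$. Hence $R$ is the unique nonnegative solution of

$$\sqrt{R(R+\nu_+)}+\sqrt{R(R+\nu_-)}=\varkappa .$$

For $\varkappa>0$, put $w=\sqrt{\nu_+\nu_-+\varkappa^2}$. The value (5) gives $\sqrt{R(R+\nu_\pm)}=\varkappa(w+\nu_\pm)/(\nu_++\nu_-+2w)$, so it is this solution.

### A6.2 Driven dephasing

Here $\mathcal A_1=\mathcal A_2=\operatorname{span}\{\mathbb 1,\sigma_z\}$ and $\mathcal A_3=\operatorname{span}\{\mathbb 1,\sigma_z,\sigma_y\}$, while $\mathcal A_4$ contains all matrices. Thus $R=R_3$ by Theorem 3. We have $\Delta=i(\Omega/2)\sigma_x+(\kappa/2)\mathbb 1$. The norm of a matrix is at least the modulus of its $\sigma_x$ coefficient. This gives $g=\Omega/2$, and $\|F_3\|\ge3g$ for every admissible sequence. By (A3), $R\ge3g$.

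For the reverse inequality, take $D_{j,k}=0$ and $F_k=g(ik\sigma_x-(3-k)\mathbb 1)$ for $k=1,2,3$. On the two eigenspaces of $\sigma_x$, the matrix $3-M_3/g$ is the Hermitian Toeplitz matrix with first row $(3,\,2+i,\,1+2i,\,3i)$ or its complex conjugate. This row consists of the moments $\int e^{ik\vartheta}d\mu$, $k=0,\dots,3$, of the positive measure with masses $\frac43+\frac2{\sqrt3}$, $\frac43-\frac2{\sqrt3}$ and $\frac13$ at $\vartheta=\frac\pi6$, $\frac{5\pi}6$ and $-\frac\pi2$. Both Toeplitz matrices are therefore positive, and $R=3g$.
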